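\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\TT{\mathbb T}
\newcommand\KK{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\wh}{\widehat}
\newcommand{\ch}{\mathrm{ch}}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Res}{Res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
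\numberwithin{equation}{section}

\begin{document}

\title{T-duality and chiral sigma models with arbitrary flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a principal torus bundle over a manifold $M$ with an arbitrary flux $H$. We extend the twisted chiral de Rham complex of $Z$ by all of its winding sectors, without assuming that $Z$ has a T-dual. The result is a sheaf of \emph{entire vertex algebras} on $M$. Its $n$-point functions are holomorphic, single-valued, symmetric and associative, but they have essential singularities whenever $H$ is nonzero on the fibres. It is determined by its ground states, which multiply by the Wess--Zumino amplitudes of holomorphic maps. A T-dual of $Z$ along a subtorus has fibres which are in general nilmanifolds. We show that it carries an algebra of the same kind, and that T-duality is an isomorphism between the two which exchanges momentum and winding. For the three-torus with flux and the Heisenberg nilmanifold, this answers the question of Aldi and Heluani about the algebraic structure behind their dilogarithmic correlators.
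\end{abstract}

\maketitle

\section{Introduction}

The topological form of T-duality for a circle bundle $Z\to M$ with flux $H$ was found by Bouwknegt, Evslin and Mathai \cite{BEM}. Han and Mathai \cite{HM} showed that forms on $Z$ of nonzero momentum correspond to forms on the dual bundle $\wh Z$ with values in powers of a line bundle. Linshaw and Mathai \cite{LM15,LM21} lifted these correspondences to the chiral de Rham complex of \cite{MSV}. In \cite{HM,LM21}, one side of the duality carries the momentum modes and the other carries the winding modes. The sigma model contains both, together with their operator products. For a torus without flux, the chiral form of these products is a lattice vertex algebra \cite{AH1}; see also \cite{FL,KO}.

For bundles of higher rank a T-dual may be missing. A dual torus bundle exists only if the class of $H$ has a representative with at most one leg along the fibres \cite{BRS}. Otherwise the dual is described by noncommutative tori \cite{MR}, and by nonassociative tori if $H$ is nonzero on the fibres \cite{BHM}. The basic example of the last case is the three-torus with flux. Dualizing one of its circles gives the Heisenberg nilmanifold, and further dualities are not geometric \cite{HR}.

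Aldi and Heluani \cite{AH1,AH2} studied this example with all winding sectors included. They identified the state spaces of the torus and the nilmanifold with one module over an affine Lie algebra. They also computed correlators of winding operators, and found exponentials of the Rogers dilogarithm. These are multivalued, and they concluded that the state space is not a vertex algebra. They asked which algebraic structure it does carry, and whether T-duality respects it \cite[Section 1.2]{AH1}. Villarreal \cite{V} studied the associated nonlocal fields. Rodr\'iguez Morales \cite{RM} made such spaces into logarithmic modules over chiral differential operators, using theta functions. To our knowledge, no product of arbitrary winding states has been constructed in the presence of such a flux.

\subsection{Winding sectors}
In this paper we construct this product for every principal torus bundle $Z\to M$ and every flux. Let $\Lambda$ be the fundamental group of the torus. Our main result, Theorem \ref{main}, gives a sheaf
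\[
\cV(Z)=\bigoplus_{w\in\Lambda}\cV_w(Z)
\]
on $M$, in which $\cV_0(Z)$ is the twisted chiral de Rham complex of $Z$ with coefficients entire along the fibres. The ground states of $\cV_w(Z)$ are the sections of a line bundle $L_w$ with curvature $\iota_wH$. The sheaf has holomorphic $n$-point functions which are single-valued and symmetric, and whose operator product expansions converge. So the theory is local and associative even when its T-dual is a nonassociative torus.

The one property of a vertex algebra that fails is finiteness of the order of poles. If $H(w_1,w_2,\cdot)$ is nonzero on the fibres, the product of ground states of windings $w_1$ and $w_2$ has an essential singularity (Theorem \ref{essential}). The dilogarithm of \cite{AH1} appears as a scalar factor of the $n$-point function (Theorem \ref{dilog}). In our language, the exponentials used in \cite{AH1} are local frames of the bundles $L_w$. For global sections, the monodromy of the dilogarithm is cancelled by that of the remaining factors.

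Now let $\wh Z$ be a T-dual of $Z$ along a subtorus. Its fibres over $M$ are nilmanifolds, and its ground states multiply by an infinite sum over holomorphic maps. Theorem \ref{duality} shows that this sum converges, that it determines a sheaf $\cV(\wh Z)$, and that there is an isomorphism
\[
\tau^{\ch}:\cV(Z)\longrightarrow\cV(\wh Z)
\]
exchanging momentum and winding. The chiral de Rham complexes of $Z$ and $\wh Z$ are thus two subalgebras of one algebra. Every two-step nilmanifold occurs as such a $\wh Z$.

Several ingredients are borrowed. Our axioms are modelled on the geometric vertex algebras of Huang \cite{Hu} and Bruegmann \cite{Br}, with meromorphicity removed. States are distributions on a loop space, as in Kapranov and Vasserot \cite{KV}, but our loops are analytic rather than formal. The amplitudes of a gerbe are those of Gaw\c edzki \cite{G}. We use the description of T-duality by an isomorphism of gerbes \cite{BRS,W}, and the isomorphism of Courant algebroids of Cavalcanti and Gualtieri \cite{CG}. The observation that drives the proofs is that the amplitude of a holomorphic three-form is horizontal in families of holomorphic maps. Locality, associativity and the Ward identities then follow without any functional equation for the dilogarithm.

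We work in genus zero. It remains open whether the construction extends to nilmanifolds with flux which are not T-dual to tori, where higher polylogarithms are expected \cite{V}.

\section{Vertex algebras}

Let $V=\bigoplus_{w,N}V_w[N]$ be graded by an abelian group and by a \emph{level} $N\in\frac12\ZZ_{\geq0}$. We assume that each $V_w[N]$ is a Fr\'echet space of parity $2N$. Put $\overline V=\bigoplus_w\prod_NV_w[N]$, and let $p_N$ be the projection to level $N$.

\begin{definition}\label{entire}
An \emph{entire vertex algebra} structure on $V$ is a family of even multilinear maps
\[
\mu(a_1,\dots,a_n;z_1,\dots,z_n)\in\overline V,\qquad n\geq0,
\]
defined for distinct $z_i\in\CC$ and additive in the grading by $w$. On graded pieces, each $p_N\mu$ is continuous in the $a_i$ and holomorphic in the $z_i$. We require the following.
\begin{enumerate}
\item $\mu$ is symmetric in the pairs $(a_i,z_i)$, with the usual signs.
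\item $\mu(a;0)=a$, and the vacuum $1=\mu(\emptyset)$ lies in $V_0[0]$.
\item If $\max_j|\zeta_j|<\min_i|z_i-z_0|$, then
\begin{equation}\label{assoc}
\sum_N\mu\big(a_1,\dots,a_n,\,p_N\mu(b_1,\dots,b_l;\zeta);\,z,z_0\big)=\mu(a_1,\dots,a_n,b_1,\dots,b_l;\,z,z_0+\zeta).
\end{equation}
\end{enumerate}
The series is required to converge geometrically in each level. That is, locally uniformly in the points, each seminorm of the $N$th term is at most $c^N$ times a product of seminorms of the inputs, with $c<1$.
\end{definition}

The $n$-point functions of an ordinary vertex algebra, graded by nonnegative weights, are the analytic continuations of $a_1(z_1)\cdots a_n(z_n)1$. They are rational and satisfy (1)--(3).

Let $\cU$ be an ordinary vertex algebra with generators $e(t)=\sum_ke_{(k)}t^{-k-1}$ of weights $\Delta\in\{0,\frac12,1\}$. Assume that their modes span a Lie superalgebra. All our $\cU$-modules are graded by level, with $e_{(k)}$ of degree $\Delta-k-1$. We call $e_{(k)}$ a creation, zero or annihilation mode if this degree is positive, zero or negative. Vectors of level zero are \emph{ground states}. A \emph{singular vector} is a nonzero vector of positive level killed by all annihilation modes.

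Let $g(t)$ be a rational function with poles in $\{z_1,\dots,z_n,\infty\}$. If $\sum_kg_k(t-z_a)^k$ is its expansion at $z_a$, put $e[g]_a=\sum_kg_ke_{(k)}$. Define $e[g]_\infty$ in the same way from the expansion in powers of $t$ at infinity. A multilinear map $\nu:\cM_1\times\dots\times\cM_n\to\overline\cN$ between $\cU$-modules satisfies the \emph{Ward identities} if
\begin{equation}\label{ward}
\sum_a\pm\,\nu(a_1,\dots,e[g]_aa_a,\dots,a_n)=e[g]_\infty\,\nu(a_1,\dots,a_n)
\end{equation}
for all generators $e$ and all $g$. Equivalently, the series obtained by inserting $e(t)$ at $z_1,\dots,z_n,\infty$ are, in each level, the expansions of one rational function of $t$. The \emph{ground component} of $\nu$ is the restriction of $p_0\nu$ to ground states.

\begin{lemma}\label{unique}
Let $\cM,\cM_1,\dots,\cM_n$ be generated by their ground states, and let $\cN$ have no singular vectors.
\begin{enumerate}
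\item A linear map $\cM[0]\to\cN[0]$ commuting with the zero modes extends uniquely to a homomorphism $\cM\to\cN$.
\item A map $\nu$ satisfying \eqref{ward} is determined by its ground component.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the submodule of $\cM\oplus\cN$ generated by the graph. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, its level zero part is the graph itself. Its intersection with $\cN$ is therefore zero, since a nonzero vector of lowest level in it would be singular. It projects onto $\cM$, so it is the graph of a homomorphism.

(2) Suppose that the ground component vanishes. Let $e_{(k)}$ be a creation mode, and take $g=(t-z_a)^k$. Then $e[g]_\infty$ consists of creation modes. For $b\neq a$, the operator $e[g]_b$ consists of modes $e_{(j)}$ with $j\geq0$, which do not raise the level. So \eqref{ward} expresses $p_0\nu(\dots,e_{(k)}a_a,\dots)$ through inputs of smaller total level, and $p_0\nu=0$ by induction.

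Now suppose that $\nu$ vanishes in all levels below $N>0$. Annihilation modes have $k\geq0$, and \eqref{ward} with $g=t^k$ shows that they kill the image of $p_N\nu$. Hence $p_N\nu=0$.
\end{proof}

\section{The twisted chiral de Rham complex}

For a lattice $\Lambda$, put $\fh=\Lambda\otimes\CC$ and $\TT_\CC=\fh/2\pi i\Lambda$, and let $\TT\subset\TT_\CC$ be the compact torus. Elements of $\fh$ define complex vector fields on any principal $\TT$-bundle, and connection forms take values in $\fh$. A flux is a closed three-form with periods in $(2\pi i)^2\ZZ$.

We need a class of spaces which contains torus bundles and their partial T-duals. A \emph{two-step bundle} is a tower $X\to Q\to M$ of principal torus bundles with connections, in which the curvature of $X\to Q$ is invariant under the torus acting on $Q$. A form on $X$ is \emph{invariant} if it is a polynomial in the components of the two connection forms, with coefficients in $\Omega(M)$. A vector field is invariant if its pairings with invariant one-forms are functions on $M$. The invariant complex vector fields on a fibre of $\pi:X\to M$ form a nilpotent Lie algebra $\fn$, and the fibre is a nilmanifold. For a principal $\TT$-bundle, invariance has its usual meaning and $\fn=\fh$.

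Let $H$ be an invariant flux. The invariant sections of the complexified bundle $TX\oplus T^*X$ are the sections of a Courant algebroid $E$ on $M$, with
\begin{gather*}
\langle v+\xi,v'+\xi'\rangle=\xi(v')+\xi'(v),\\
[v+\xi,v'+\xi']=[v,v']+\mathrm{Lie}_v\xi'-\iota_{v'}d\xi+H(v,v',\cdot).
\end{gather*}

Heluani \cite{He} attaches a sheaf of vertex algebras $\Omega^{\ch}(E)$ to any Courant algebroid $E$. It is generated by functions $f$ of weight $0$, odd fields $\psi_e$ of weight $\frac12$ and even fields $J_e$ of weight $1$, where $e$ is a section of $E$. The nonzero brackets are
\begin{gather*}
[J_e{}_\lambda J_{e'}]=J_{[e,e']}+\lambda\langle e,e'\rangle,\qquad [J_e{}_\lambda\psi_{e'}]=\psi_{[e,e']},\\
[\psi_e{}_\lambda\psi_{e'}]=\langle e,e'\rangle,\qquad [J_e{}_\lambda f]=e(f).
\end{gather*}
The function $1$ is the vacuum, and the remaining relations are
\[
:fg:\,=fg,\qquad\psi_{fe}=\,:f\psi_e:,\qquad J_{fe}=\,:fJ_e:+:\psi_{df}\psi_e:,\qquad J_{df}=\partial f.
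\]
Applied to $TX\oplus T^*X$, this gives the twisted chiral de Rham complex $\Omega^{\ch,H}_X$. Applied to our $E$, it gives a sheaf $\cU=\Omega^{\ch}(E)$ on $M$ which maps to $\pi_*\Omega^{\ch,H}_X$. As in \cite{LM21}, a sheaf of graded spaces means a direct sum of sheaves taken on each open set.

\begin{remark}
The twist used in \cite{LM15,LM21} keeps only the fermionic part of $J_{H(v,v',\cdot)}$ in the bracket of two currents, and it is isomorphic to the untwisted complex. We need the whole term, since its zero mode is the curvature in the winding sectors.
\end{remark}

\section{Ground states}

Let $\cG$ be a $\CC^*$-gerbe with connection on a manifold $Y$, with curvature $H$. We write $I_B$ for the trivial gerbe with two-form $B$. We use the following standard facts \cite{Bry,G}.

\begin{enumerate}
\item[(G1)] There is a line bundle $\cL$ with connection on the loop space of $Y$. Its curvature on two variations $\eta,\eta'$ of a loop $\varphi$ is $\frac1{2\pi i}\oint H(\eta,\eta',d\varphi)$.
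\item[(G2)] Let $\Sigma$ be a compact oriented surface with incoming boundary circles and one outgoing circle. A map $\varphi:\Sigma\to Y$ has an amplitude $\Hol(\varphi)$, which is an isomorphism from the tensor product of the incoming fibres of $\cL$ to the outgoing fibre. Amplitudes are invariant under reparametrization and compatible with gluing. For a cylinder the amplitude is parallel transport. For a variation $\eta$ of $\varphi$,
\[
\nabla_\eta\Hol(\varphi)=\pm\frac1{2\pi i}\Big(\int_\Sigma\varphi^*\iota_\eta H\Big)\Hol(\varphi).
\]
\item[(G3)] An isomorphism $\cG\cong\cG'\otimes I_B$ identifies $\cL$ with $\cL'$. We then have $\nabla_\eta=\nabla'_\eta+\frac1{2\pi i}\oint B(\eta,d\varphi)$ and $\Hol(\varphi)=\Hol'(\varphi)\exp(\pm\frac1{2\pi i}\int_\Sigma\varphi^*B)$.
\item[(G4)] Let $Y_0\subset Y$ be a deformation retract. A gerbe or line bundle with connection on $Y_0$, together with a closed extension of its curvature, extends canonically to $Y$. Isomorphisms on $Y_0$ between objects with equal curvature on $Y$ extend as well. One pulls back along the retraction and corrects the connection by the homotopy formula.
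\end{enumerate}

\begin{lemma}\label{flat}
Suppose that $Y$ is a complex manifold and $H$ has type $(3,0)$. Then $\Hol(\varphi)$ is horizontal along every smooth family of holomorphic maps from domains in $\CC$.
\end{lemma}

\begin{proof}
The form $\iota_\eta H$ has type $(2,0)$, so its pullback by a holomorphic map from a curve is zero. Apply (G2).
\end{proof}

Now let $X$ be a two-step bundle with a gerbe $\cG$ of invariant curvature $H$. Every class in $H^3(Z,\ZZ)$ of a principal torus bundle $Z$ is represented by such a gerbe, by averaging.

We complexify the fibres. First enlarge the structure group of $Q\to M$ to the complex torus, obtaining $Q_\CC$. Then extend $X\to Q$ over $Q_\CC$ by (G4), and enlarge its structure group too. Call the result $X_\CC$. Invariant forms extend to $X_\CC$ by the same polynomials in the connection forms, and they are holomorphic on the fibres over $M$. By (G4), $\cG$ extends to $X_\CC$ with curvature $H$. The simply connected group with Lie algebra $\fn$ acts transitively on each fibre, from the right and with discrete stabilizers.

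A \emph{standard loop} is a loop of the form $\theta t^\alpha=\theta\exp(\alpha\log t)$, $|t|=1$, where $\theta\in X_\CC$, $\alpha\in\fn$ and $\theta\exp(2\pi i\alpha)=\theta$. The standard loops form a covering space $\cI(X)$ of $X_\CC$. Let $L$ be the restriction of $\cL$ to $\cI(X)$. Invariant vector fields act on standard loops pointwise. For $e=v+\xi$ in $E$, we let
\[
\rho(e)=\nabla_v+\xi(\alpha)
\]
act on the sections of $L$ which are holomorphic along the fibres over $M$.

For a principal $\TT$-bundle $Z$ we have $\cI(Z)=Z_\CC\times\Lambda$. By (G1), the restriction $L_w$ of $L$ to the component $\alpha=w$ has curvature $\iota_wH$. Let $\cA_w(U)$ be the Fr\'echet space of smooth sections of $L_w$ over $Z_\CC|_U$ which are holomorphic along the fibres. The \emph{ground states} of $Z$ form the sheaf $\cA=\bigoplus_w\cA_w$.

We return to a general $X$. A holomorphic map $\varphi$ from $\CC\setminus\{z_1,\dots,z_n\}$ to a fibre of $X_\CC$ is \emph{logarithmic} if
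\[
\varphi^{-1}\varphi'=\sum_a\frac{\alpha_a}{t-z_a},\qquad\alpha_a\in\fn.
\]
Since $\operatorname{ad}\alpha_a$ is nilpotent, the Frobenius method gives a unique expression
\begin{equation}\label{frob}
\varphi=\theta_a\,\tau^{\alpha_a}h_a(\tau),\qquad\tau=t-z_a,
\end{equation}
with $h_a$ holomorphic near $0$ and $h_a(0)=1$. Here $(\theta_a,\alpha_a)$ is a standard loop, because $\varphi$ is single-valued. Similarly $\varphi=\theta t^\alpha h(t)$ near infinity, with $h(\infty)=1$ and $\alpha=\sum\alpha_a$.

We identify the fibre of $L$ at $(\theta_a,\alpha_a)$ with the fibre of $\cL$ at the restriction of $\varphi$ to $|\tau|=r$. First transport along the loops $\theta_a\tau^{\alpha_a}$ from radius $1$ to radius $r$, and then along $\theta_a\tau^{\alpha_a}h_a(s\tau)$ for $0\leq s\leq1$. At infinity use $h(t/s)$. By Lemma \ref{flat}, the resulting map $\Hol(\varphi)$ between fibres of $L$ does not depend on the radii. For sections $s_a$ of $L$, put
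\begin{equation}\label{m}
m(s_1,\dots,s_n;z)(\theta,\alpha)=\sum_\varphi\Hol(\varphi)\big(s_1(\theta_1,\alpha_1)\otimes\dots\otimes s_n(\theta_n,\alpha_n)\big).
\end{equation}
The sum runs over all logarithmic maps with standard loop $(\theta,\alpha)$ at infinity. For a torus bundle and $s_a\in\cA_{w_a}$ there is a single term, $\varphi=\theta+\sum w_a\log(t-z_a)$.

\begin{lemma}\label{bfield}
Let $\cG\cong\cG'\otimes I_B$ with $B$ invariant. Then $L=L'$, with $\nabla_v=\nabla'_v+B(v,\alpha)$, and $\Hol(\varphi)=\Hol'(\varphi)$ for every logarithmic map $\varphi$.
\end{lemma}

\begin{proof}
We use (G3), which gives the formula for $\nabla$. On the fibres $B$ has type $(2,0)$, so it vanishes on $\varphi$ and on the annuli $\theta_a\tau^{\alpha_a}$. In the transport along $h_a(s\tau)$, the variation vanishes at $\tau=0$ and the derivative of the loop has at most a simple pole. So $\oint B(\eta,d\varphi)=0$. The same holds at infinity.
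\end{proof}

\begin{definition}\label{model}
Let $\cA$ be a graded sheaf of sections of $L$, with Fr\'echet components, which is stable under $C^\infty_M$, $\rho$ and $m$. A \emph{chiral sigma model} of $(X,\cG)$ with ground states $\cA$ is a sheaf $\cV$ of entire vertex algebras on $M$, with a continuous action of $\cU$, such that:
\begin{enumerate}
\item $\cV[0]=\cA$, and the zero modes of $f$ and $J_e$ act on it as $f$ and $\rho(e)$;
\item $\cA$ generates $\cV$ as a $\cU$-module on all sufficiently small open sets;
\item $\mu$ satisfies the Ward identities, and its ground component is $m$.
\end{enumerate}
\end{definition}

\section{Construction on a fibre}\label{fibre}

In this section $M$ is a point and $Z_\CC=\TT_\CC$, so $H$ is an element of $\bigwedge^3\fh^*$. Then $E$ is the quadratic Lie algebra $\fd=\fh\oplus\fh^*$ with $[v,v']=H(v,v',\cdot)$ and $\fh^*$ central. We construct the bosonic part of the model.

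A holomorphic map from an annulus centred at $0$ to $\TT_\CC$ has a unique expression
\[
\varphi(t)=\theta+w\log t+x(t)+y(t),\qquad x=\sum_{k>0}x_kt^k,\quad y=\sum_{k>0}y_kt^{-k},
\]
with $\theta\in\TT_\CC$ and $w\in\Lambda$. We call $(\theta,w,x,y)$ its \emph{data}, and put $u=x+y$. We identify $L_w|_\theta$ with the fibre of $\cL$ over the circle $|t|=r$ as follows. Transport along $\theta+w\log t$ from radius $1$ to radius $r$, and then along $\theta+w\log t+su$ for $0\leq s\leq1$. By Lemma \ref{flat}, these identifications are compatible for different $r$. If $x=0$ or $y=0$, they agree with those of the previous section. Indeed, by (G1) the connection is flat on the space of loops with fixed $\theta,w$ and $y=0$, and likewise for $x=0$.

Let $\eta$ be a variation with constant term $\eta_0$. Integrating the curvature along the path $su$ gives
\begin{equation}\label{conn}
\nabla_\eta=\nabla_{\eta_0}+\partial_{\eta-\eta_0}+\omega(\eta),\qquad
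\omega(\eta)=\int_0^1\Res H\big(u,\ \eta_0+s(\eta-\eta_0),\ w/t+su'\big)\,ds.
\end{equation}
Here $\nabla_{\eta_0}$ is the connection of $L_w$, and $\Res=\frac1{2\pi i}\oint dt$. The form $\omega$ is holomorphic.

Let $\CC[x]$ and $\CC[y]$ be the polynomial rings in the coordinates of the $x_k$ and the $y_k$, which have degree $k$. The graded dual $\CC[y]^\vee$ consists of the distributions $D$ given by finitely many derivatives at $y=0$. Polynomials act on it by $(PD)(P')=D(PP')$, and constant vector fields by $(\partial D)(P)=-D(\partial P)$. Define
\[
W_w=\cA_w\otimes\CC[x]\otimes\CC[y]^\vee,\qquad W=\bigoplus_wW_w,
\]
with level equal to the total degree. For $v\in\fh$ and $\xi\in\fh^*$, let
\[
J_v(k)=\nabla_{vt^k},\qquad J_\xi(k)=\Res t^k\xi(\varphi').
\]

\begin{lemma}\label{currents}
These operators make $W_w$ a module over the affine vertex algebra $V^1(\fd)$. The zero modes act on $\cA_w$ by $\rho$, and there are no singular vectors. Applying ordered monomials in the creation modes to $\cA_w$ gives an isomorphism from a direct sum of copies of $\cA_w$ onto $W_w$.
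\end{lemma}

\begin{proof}
In every monomial of $\omega(vt^k)$, the degree in $y$ exceeds the degree in $x$ by $k$. So $J_v(k)$ lowers the level by $k$, and acts on each vector by a finite sum. Multiplication and differentiation obey the same relations on distributions as on functions, so commutators may be computed on functions of $u$. By (G1),
\[
[J_v(k),J_{v'}(l)]=\Res t^{k+l}H(v,v',\varphi')=J_{[v,v']}(k+l).
\]
Also $[J_v(k),J_\xi(l)]=k\,\xi(v)\delta_{k+l,0}$, and the $J_\xi$ commute. These are the affine relations.

For $k>0$ we have $J_\xi(k)=-k\xi(y_k)$ and $J_\xi(-k)=k\xi(x_k)$, while $J_\xi(0)=\xi(w)$. For $k\geq0$, every monomial of $\omega(vt^k)$ involves $y$. Hence the zero modes act on $\cA_w$ by $\rho$. A vector killed by all $J_\xi(k)$ with $k>0$ has order zero as a distribution, and $J_v(k)$ acts on it by differentiation in $x_k$. So it cannot be singular. Finally, $J_v(-k)$ is differentiation in $y_k$, up to terms which do not increase the order. The last claim follows by induction on the order.
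\end{proof}

We now define the products. Let $a_a=s_a\otimes f_a\otimes D_a\in W_{w_a}$ for $a=1,\dots,n$, and put $w=\sum w_a$. For $\theta\in\TT_\CC$, $x\in t\fh[t]$ and $y^a\in t^{-1}\fh[t^{-1}]$, consider the map
\begin{equation}\label{phi}
\varphi(t)=\theta+x(t)+\sum_a\big(w_a\log(t-z_a)+y^a(t-z_a)\big).
\end{equation}
It is a single-valued map to $\TT_\CC$. On a small circle about $z_a$, in the coordinate $t-z_a$, it has data $(\theta^a,w_a,x^a,y^a)$. Note that $\theta^a$ and $x^a$ do not depend on $y^a$. On a large circle it has data $(\theta,w,x,y^\infty)$, where $y^\infty$ depends only on the $z_a$, $w_a$ and $y^a$. Put
\begin{equation}\label{psi}
\Psi=\Hol(\varphi)\Big(\bigotimes_af_a(x^a)\,s_a(\theta^a)\Big)\in L_w|_\theta.
\end{equation}

This expression also makes sense when $x$ is holomorphic only on a disc about $0$, and $y^a$ is holomorphic only outside a disc about $z_a$, provided that the boundary circles can be drawn. In every holomorphic family of such data, including the points $z_a$, the amplitude is horizontal by Lemma \ref{flat}. Since $\omega$ is holomorphic, $\Psi$ is then holomorphic in the parameters.

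An element of $\prod_NW_w[N]$ is a linear map from $\CC[y]$ to formal power series in $x$ with coefficients in $\cA_w$. We define $\mu$ by
\begin{equation}\label{mu}
\big\langle\mu(a_1,\dots,a_n;z),P\big\rangle=(D_1\otimes\dots\otimes D_n)\big(P(y^\infty)\,\Psi\big),\qquad P\in\CC[y].
\end{equation}
Here $D_a$ acts on the variable $y^a$, and the result is expanded at $x=0$. By Cauchy's estimates each $p_N\mu$ is continuous in the inputs. It is holomorphic and single-valued in $z$, and it is symmetric by construction. Its ground component is $m$.

For $n=1$ and $z_1=0$, the amplitude is the identity in our trivializations, so $\mu(a;0)=a$. The bundle $L_0$ is trivialized by constant discs. For $n=0$, the form $\omega$ vanishes on the family \eqref{phi}, so $\Psi=1$ by Lemma \ref{flat}.

\begin{lemma}\label{wardlemma}
The maps $\mu$ satisfy the Ward identities for the currents of $\fd$.
\end{lemma}

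\begin{proof}
For $\xi\in\fh^*$ this is the residue theorem for $g(t)\xi(\varphi'(t))\,dt$.

For $v\in\fh$, consider the variation $\eta=gv$ of \eqref{phi}. The polynomial part of $g$ varies $(\theta,x)$, and its principal parts vary the $y^a$. Let $\Xi_x$ and $\Xi_y$ be the corresponding derivatives, the first being covariant in $\theta$. Let $\omega_\infty$ be the term $\omega(\eta)$ of \eqref{conn} on the large circle, and write $D=\bigotimes D_a$.

The operator $J_v[g]_a$ has two parts. One differentiates $f_as_a$ and multiplies by $\omega(\eta)$, and the other differentiates $D_a$. Since $\Hol(\varphi)$ is horizontal, the first parts, summed over $a$, replace $\Psi$ by $(\Xi_x+\Xi_y+\omega_\infty)\Psi$. The second parts replace $D$ by $-D\circ\Xi_y$. So the left side of \eqref{ward}, paired with $P$, is
\[
D\big(P\,(\Xi_x+\Xi_y+\omega_\infty)\Psi\big)-D\big(\Xi_y(P\Psi)\big)
=D\big(P\,(\Xi_x+\omega_\infty)\Psi\big)-D\big((\Xi_yP)\Psi\big).
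\]
The variation of $y^\infty$ is the part of $gv$ which vanishes at infinity. So this is $\langle J_v[g]_\infty\mu,P\rangle$.
\end{proof}

\begin{lemma}\label{assoclemma}
The maps $\mu$ satisfy \eqref{assoc}, with geometric convergence.
\end{lemma}

\begin{proof}
Put $r_1=\max|\zeta_j|$ and $r_2=\min|z_i-z_0|$, and let $\tau=t-z_0$. Take the map \eqref{phi} for all $n+l$ points, and cut its domain along a circle $|\tau|=r$ with $r_1<r<r_2$. Let $(\theta^0,w',x^0,y^0)$ be the data on this circle. Then $y^0$ depends only on the inner variables, and it is holomorphic for $|\tau|>r_1$. The pair $(\theta^0,x^0)$ depends only on $(\theta,x)$ and the outer variables, and $x^0$ is holomorphic for $|\tau|<r_2$.

Inside the circle, $\varphi$ is the map \eqref{phi} built from $(\theta^0,x^0)$ and the inner variables. Let $\Psi^{\rm in}(\theta^0,x^0)$ be the corresponding expression \eqref{psi}. Outside, $\varphi$ is the map \eqref{phi} for the points $z_1,\dots,z_n,z_0$, with polar part $y^0$ at $z_0$. For an arbitrary polar part $y$ at $z_0$, let $K(y):L_{w'}|_{\theta^0}\to L_w|_\theta$ be $P(y^\infty)$ times the expression \eqref{psi} for the outer map, with the slot at $z_0$ left open. The gluing law gives
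\[
P(y^\infty)\Psi=K(y^0)\,\Psi^{\rm in}(\theta^0,x^0).
\]

Let $D^{\rm out}$ and $D^{\rm in}$ be the products of the distributions of the $a_i$ and of the $b_j$. Define
\[
G(q)=D^{\rm out}D^{\rm in}\Big(K\big(y^0(\tau/q)\big)\,\Psi^{\rm in}\big(\theta^0,x^0(q\tau)\big)\Big).
\]
The function $y^0(\tau/q)$ is holomorphic for $|\tau|>|q|r_1$, and $x^0(q\tau)$ is holomorphic for $|\tau|<r_2/|q|$. So $G$ is defined for $|q|<r_2/r_1$, and it is jointly holomorphic in $q$, the points, $\theta$ and $x$. Its value at $q=1$ is the right side of \eqref{assoc}, paired with $P$.

Let $K_j$ and $\Psi^{\rm in}_j$ be the parts of degree $j$ in the Taylor series of $K$ in $y$ and of $\Psi^{\rm in}$ in $x$. The function $y^0(\tau/q)=\sum q^ky^0_k\tau^{-k}$ differs from its truncation at $k=j$ by $q^{j+1}$ times a holomorphic family. Hence the coefficient of $q^j$ in $K(y^0(\tau/q))$ is $K_j(y^0)$. The same argument applies to $\Psi^{\rm in}$. So the coefficient of $q^N$ in $G$ is
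\[
\sum_{j+j'=N}D^{\rm out}D^{\rm in}\big(K_j(y^0)\,\Psi^{\rm in}_{j'}(\theta^0,x^0)\big).
\]
By \eqref{mu}, applying $D^{\rm in}$ pairs the polynomials $K_j$ with $p_N\mu(b;\zeta)$ and evaluates the result at $(\theta^0,x^0)$. By \eqref{mu} again, applying $D^{\rm out}$ then gives $\langle\mu(a,p_N\mu(b;\zeta);z,z_0),P\rangle$.

Thus \eqref{assoc} is the Taylor expansion of $G$ at $0$, evaluated at $q=1$. On a circle $|q|=R$ with $1<R<r_2/r_1$, and for parameters in a compact set, $G$ is bounded by a constant times the product of the suprema of the input sections on a compact set. Cauchy's estimates give the geometric bound with $c=1/R$.
\end{proof}

We have proved the following.

\begin{theorem}\label{fibrethm}
$W$ is an entire vertex algebra and a $V^1(\fd)$-module. Its products satisfy the Ward identities and have ground component $m$.
\end{theorem}

\section{The chiral sigma model of a torus bundle}

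Let $Z\to M$ be a principal $\TT$-bundle with a gerbe $\cG$ of invariant curvature $H$. Let $U\subseteq M$ be a contractible coordinate set with coordinates $\gamma^i$, and choose a trivialization $Z|_U=U\times\TT$. If $H_0$ is the restriction of $H$ to a fibre, then $H-H_0=dB$, and by averaging we may take $B$ invariant. Let $\cG_0$ be the restriction of $\cG\otimes I_{-B}$ to the fibre. By (G4),
\[
\cG|_{U\times\TT}\cong\cG_0\otimes I_B.
\]

The map $v+\xi\mapsto v+\xi+\iota_vB$ identifies $E|_U$ with the product of $TU\oplus T^*U$ and $\fd$. By Lemma \ref{bfield}, $\cA_w(U)$ becomes the space of smooth functions from $U$ to the ground states of $(\TT,\cG_0)$. This identification is compatible with $\rho$, and $m$ is computed pointwise on $U$.

Let $F(\fd)$ be the free fermion algebra generated by the $\psi_e$ with $e\in\fd$. Adding a normally ordered quadratic expression in these fermions to $J_e$ gives a current which commutes with $F(\fd)$ \cite{KT}. The level does not change, since the Killing form of $\fd$ vanishes. Hence
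\[
\cU|_U=\cO\otimes V^1(\fd),\qquad\cO=\Omega^{\ch}_U\otimes F(\fd).
\]
We have $\cO(U)=C^\infty(U)\otimes\cO^{\rm osc}$, where $\cO^{\rm osc}$ has a basis of monomials in the creation modes of $\beta_i,\partial\gamma^i,b_i,c^i$ and the $\psi_e$. Let $W$ be the algebra of Theorem \ref{fibrethm} for $\cG_0$. The \emph{local model} is the $\cU(U)$-module
\[
\cV(U)=C^\infty(U,W)\otimes\cO^{\rm osc},
\]
where the smooth functions are taken in each graded piece separately. The modes of $\cO$ act on it because they are differential operators in the $\gamma^i$.

By Wick's theorem, each coefficient of an $n$-point function of $\cO$, on inputs with coefficient functions $f_1,\dots,f_n$, is a finite sum
\begin{equation}\label{wick}
\sum_Ir_I(z)\,\partial^{I_1}f_1\cdots\partial^{I_n}f_n
\end{equation}
with $r_I$ rational. We define $\mu$ on $\cV(U)$ by the same formula, with the product of the $\partial^{I_a}f_a$ replaced by $\mu(\partial^{I_1}a_1,\dots,\partial^{I_n}a_n;z)$, computed pointwise in $W$. These definitions apply equally to every open subset of $U$.

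\begin{lemma}\label{local}
The local model is a chiral sigma model over $U$, and it has no singular vectors.
\end{lemma}

\begin{proof}
Axioms (1) and (2) of Definition \ref{entire} hold in both factors. Consider \eqref{assoc} for $\cO$. After the Leibniz rule is applied to the inner product, it is the expansion of each $r_I(z,z_0+q\zeta)$ in powers of $q$, evaluated at $q=1$. The Leibniz rule also holds for the products of $W$. So the series \eqref{assoc} for $\cV$ is a finite sum over $I$ of Cauchy products of this expansion with series \eqref{assoc} for $W$. Both factors converge geometrically, and the same applies to all derivatives in the $\gamma^i$.

Each generator of $\cU$ is a sum of fields of $\cO$ and of products of a field of $\cO$ with a current of $V^1(\fd)$. Inserting a product of two such fields gives the product of the two rational functions obtained by inserting them separately. This proves the Ward identities. The ground component is $m$ by Theorem \ref{fibrethm}.

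The zero modes of the quadratic fermion terms kill ground states. So the zero mode of $J_e$ on $\cA$ is $C^\infty(U)$-linear in $e$. It agrees with $\rho(e)$ on the standard frame, and hence for all $e$. Generation by $\cA$ and the absence of singular vectors follow from Lemma \ref{currents} and the corresponding properties of the free fields.
\end{proof}

\begin{lemma}\label{pbw}
Let $\cA'\subseteq\cA(U)$ be stable under $C^\infty(U)$ and $\rho$. Let $\cM$ be a $\cU(U)$-module generated by its ground states, and suppose that these are $\cA'$ with this action of the zero modes. Then $\cM$ is isomorphic to the submodule of the local model generated by $\cA'$.
\end{lemma}

\begin{proof}
Lemma \ref{unique}(1) gives a surjection from $\cM$ to that submodule. The algebra $\cU(U)$ is generated by the functions, the fields $\beta_i,\partial\gamma^i,b_i,c^i$, and the fermions and currents of $\fd$. Their modes span a Lie superalgebra. So $\cM$ is spanned by ordered monomials in their creation modes applied to $\cA'$, with the modes of functions acting first. The relation $\partial f=\sum_i:(\partial_if)\,\partial\gamma^i:$ expresses the creation modes of functions through those of the $\partial\gamma^i$. The remaining monomials give a direct sum of copies of $\cA'$ in the local model, by Lemma \ref{currents}. So the surjection is injective.
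\end{proof}

Let $\cA^c$ denote the ground states supported on constant loops. They are functions on the total space. Write $\Omega^{\ch,H}(\cA^c)$ for the $\cU$-submodule of $\pi_*\Omega^{\ch,H}$ which they generate. Since $\cA^c$ is closed under products and invariant derivatives, this is a vertex subalgebra. It is the chiral de Rham complex with coefficient functions restricted to $\cA^c$. For a torus bundle $\cA^c=\cA_0$, which contains all finite Fourier series and is dense in the smooth functions.

\begin{theorem}\label{main}
Let $Z\to M$ be a principal torus bundle, and let $\cG$ be any gerbe on $Z$ with invariant curvature $H$. Then $(Z,\cG)$ has a chiral sigma model
\[
\cV(Z)=\bigoplus_{w\in\Lambda}\cV_w(Z)
\]
with ground states $\cA$. It is unique up to a unique isomorphism of entire vertex algebras and $\cU$-modules which is the identity on $\cA$. The sector $\cV_0(Z)$ is the twisted chiral de Rham complex $\Omega^{\ch,H}(\cA_0)$.
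\end{theorem}

\begin{proof}
Cover $M$ by sets $U$ as above. On an overlap, two local models have the same ground states with the same zero modes. By Lemmas \ref{local} and \ref{unique}(1), there is a unique isomorphism of $\cU$-modules between them which extends the identity of $\cA$. Uniqueness gives the cocycle condition. The isomorphism is continuous, since it commutes with the finitely many PBW monomials of each level and the modes act continuously. It preserves $\mu$ by Lemma \ref{unique}(2), because both products have ground component $m$. So the local models glue.

Any other chiral sigma model is locally isomorphic to the local model as a $\cU$-module, by Lemma \ref{pbw}. These isomorphisms are unique, so they glue, and they preserve $\mu$ by Lemma \ref{unique}(2).

Finally, Lemma \ref{pbw} identifies $\Omega^{\ch,H}(\cA^c)$ with the submodule generated by $\cA^c$. Its $n$-point functions satisfy the Ward identities, and their ground component is the product of functions. A logarithmic map with all $\alpha_a=0$ is constant, so this product is $m$. Lemma \ref{unique}(2) shows that the $n$-point functions agree with $\mu$.
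\end{proof}

\section{T-duality}

Let $\KK\subseteq\TT$ be a subtorus with lattice $\Gamma$. Put $\fk=\Gamma\otimes\CC$ and $Q=Z/\KK$, and let $\wh\KK$ be the dual torus, with lattice $\Gamma^*$. Let $A$ be a connection on $Z\to Q$, obtained from a connection on $Z\to M$ by a projection $\fh\to\fk$.

A \emph{T-dual of $(Z,\cG)$ along $\KK$} consists of a principal $\wh\KK$-bundle $\wh Z\to Q$ with connection $\wh A$, a gerbe $\wh\cG$ on $\wh Z$, and an isomorphism
\begin{equation}\label{tdual}
\cG\cong\wh\cG\otimes I_{\langle\wh A\wedge A\rangle}\qquad\text{on }C=Z\times_Q\wh Z.
\end{equation}
This is the differential form of T-duality; see \cite{W}. Contracting the curvatures in \eqref{tdual} with $\kappa\in\fk$ gives $\iota_\kappa H=\langle d\wh A,\kappa\rangle$. So $d\wh A$ is invariant, $\wh Z$ and $C$ are two-step bundles over $M$, and the curvature $\wh H$ of $\wh\cG$ is invariant. The fibres of $\wh Z\to M$ are not tori if $\iota_\kappa H$ is nonzero on the fibres of $Z$ for some $\kappa$.

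A section of $E$ has the form $v^h+\kappa+\langle\lambda,A\rangle+\xi$. Here $v+\xi$ is invariant on $Q$, $v^h$ is the horizontal lift, and $\kappa,\lambda$ are functions on $M$ with values in $\fk,\fk^*$. By \cite[Theorem 3.1]{CG}, the map
\[
\vartheta:\ v^h+\kappa+\langle\lambda,A\rangle+\xi\ \longmapsto\ v^h-\lambda-\langle\wh A,\kappa\rangle+\xi
\]
is an isomorphism of Courant algebroids $E\to\wh E$. It induces an isomorphism $\cU\cong\wh\cU$.

Let $\ell$ be a standard loop in $Q_\CC$. Its standard lifts to $Z_\CC$ have \emph{windings} $k=A(\alpha)$, which range over a coset of $\Gamma$ in $\fk$. Those with a given $k$ form a $\KK_\CC$-orbit, denoted $(\ell,k)$. In the same way, the standard lifts to $\wh Z_\CC$ form $\wh\KK_\CC$-orbits $(\ell,\wh k)$, where $\wh k=\wh A(\alpha)$ ranges over a coset of $\Gamma^*$. The second coset varies with $\ell$ when the fibres of $\wh Z$ are not tori. The eigenvalues of the operators $\nabla_\kappa$ and $\wh\nabla_\lambda$ are the \emph{momenta}.

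We define the ground states $\wh\cA$ of $\wh Z$ to be the smooth sections $\wh s$ of $\wh L$, holomorphic along the fibres, such that:
\begin{enumerate}
\item $\wh s$ is a finite sum of sections with fixed winding in $Q$ and fixed momentum along $\wh\KK$;
\item $\wh s$ and all $\wh\rho(e_1)\cdots\wh\rho(e_j)\wh s$ decay faster than any exponential in $|\wh k|$, locally uniformly on $\wh Z_\CC$.
\end{enumerate}
Norms are taken with any Hermitian metric on the gerbe. Two such metrics change the norm at a loop by the exponential of the integral of a one-form along it. The loops in question stay in a compact set and have length $O(1+|\wh k|)$. So the change is $e^{O(1+|\wh k|)}$, and condition (2) does not depend on the choice.

By Lemma \ref{bfield}, the pullbacks of $L$ and $\wh L$ to $\cI(C)$ are identified, and
\begin{equation}\label{shift}
\nabla_v=\wh\nabla_v+\langle\wh A(v),k\rangle-\langle\wh k,A(v)\rangle.
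\end{equation}
The loops in $\cI(C)$ with given $(\ell,k,\wh k)$ form one orbit of $\KK_\CC\times\wh\KK_\CC$. The group $\wh\KK_\CC$ acts on the line bundle because it is pulled back from $\cI(Z)$, and this action is generated by the $\nabla_\lambda$. The group $\KK_\CC$ acts because the bundle is pulled back from $\cI(\wh Z)$, and this action is generated by the $\wh\nabla_\kappa=\nabla_\kappa+\langle\wh k,\kappa\rangle$. Since $\wh k$ is constant on the orbit, the two actions commute. So the invariant sections over the orbit form a line $S(\ell,k,\wh k)$. By \eqref{shift}, this line has two descriptions:
\begin{equation}\label{line}
\begin{split}
S(\ell,k,\wh k)&=\{\text{sections of $L$ over $(\ell,k)$ with momentum }-\wh k\}\\
&=\{\text{sections of $\wh L$ over $(\ell,\wh k)$ with momentum }-k\}.
\end{split}
\end{equation}

Multiplication by a character of $\KK$ shifts $\wh k$ by an element of $\Gamma^*$. So as $\wh k$ runs through its coset, these lines are exactly the Fourier modes of $L$ along $(\ell,k)$. The same holds with the roles reversed. We may therefore expand $s\in\cA$, and define $\tau s$, by
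\[
s|_{(\ell,k)}=\sum_{\wh k}\sigma(\ell,k,\wh k),\qquad(\tau s)|_{(\ell,\wh k)}=\sum_k\sigma(\ell,k,\wh k),\qquad\sigma(\ell,k,\wh k)\in S(\ell,k,\wh k).
\]
The second sum is finite.

\begin{lemma}\label{fourier}
The map $\tau$ is an isomorphism $\cA\to\wh\cA$, and $\tau\rho(e)=\wh\rho(\vartheta e)\tau$.
\end{lemma}

\begin{proof}
Regard the coefficients $\sigma$ as invariant sections over $\cI(C)$. By \eqref{shift} and \eqref{line},
\[
\nabla_{v^h}\sigma=\wh\nabla_{v^h}\sigma,\qquad\nabla_\kappa\sigma=-\langle\wh k,\kappa\rangle\sigma,\qquad\langle\lambda,k\rangle\sigma=-\wh\nabla_\lambda\sigma.
\]
This is the intertwining property.

An element $w\in\Lambda$ is the same as a winding in $Q$ together with a value of $k$. So condition (1) corresponds to the direct sum over $w$. A Fourier series defines a smooth section which is entire along $\KK_\CC$ exactly when its coefficients and their derivatives decay faster than any exponential, locally uniformly. Over a compact subset of $C_\CC$, the norms coming from $\cG$ and from $\wh\cG$ differ by a factor $e^{O(1+|\wh k|)}$, as above. So this decay is condition (2). Holomorphy in the remaining fibre directions is a condition on each coefficient, and by \eqref{shift} it is the same on both sides.
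\end{proof}

\begin{lemma}\label{buscher}
The sum \eqref{m} for $\wh Z$ converges absolutely on $\wh\cA$, and
\[
\wh m(\tau s_1,\dots,\tau s_n;z)=\tau\,m(s_1,\dots,s_n;z).
\]
\end{lemma}

\begin{proof}
We may assume that $s_a\in\cA_{w_a}$. Let $\varphi=\theta+\sum w_a\log(t-z_a)$. Let $\bar\varphi$ be its image in $Q_\CC$, with standard loops $\ell_a$ at $z_a$ and $\ell$ at infinity, and put $k_a=A(w_a)$.

For any $\wh k_a\in\fk^*$ there is a multivalued lift $\wh\varphi$ of $\bar\varphi$ with
\[
\wh\varphi^*\wh A=\sum_a\wh k_a\,\frac{dt}{t-z_a},
\]
and it is unique up to $\wh\KK_\CC$. By \eqref{frob}, it has no monodromy around $z_a$ exactly when $\wh k_a$ lies in the coset attached to $\ell_a$. Therefore, once the base point at infinity is fixed, the logarithmic lifts of $\bar\varphi$ are indexed by the tuples of Fourier modes $\sigma_a=\sigma_a(\ell_a,k_a,\wh k_a)$ of the $s_a$.

The pair $(\varphi,\wh\varphi)$ is a logarithmic map to $C_\CC$. Lemma \ref{bfield} applied to \eqref{tdual} gives
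\begin{equation}\label{term}
\Hol_\cG(\varphi)(\sigma_1\otimes\dots\otimes\sigma_n)=\Hol_{\wh\cG}(\wh\varphi)(\sigma_1\otimes\dots\otimes\sigma_n).
\end{equation}
Now translate the pair by $\KK_\CC\times\wh\KK_\CC$. The left side does not involve $\wh\varphi$, and the right side does not involve $\varphi$. So \eqref{term} defines an element of $S(\ell,\sum k_a,\sum\wh k_a)$.

Summing the left side over all $(\wh k_a)$ gives $m(s_1,\dots,s_n;z)$. This sum is a product of the Fourier series of the $s_a$, so it converges absolutely and locally uniformly. Hence the Fourier coefficient of $m$ with label $\wh k$ is the sum of the terms \eqref{term} with $\sum\wh k_a=\wh k$. By the right side of \eqref{term}, this is exactly the sum \eqref{m} for $\wh Z$ on the orbit $(\ell,\wh k)$.
\end{proof}

\begin{theorem}\label{duality}
Let $(\wh Z,\wh\cG)$ be a T-dual of $(Z,\cG)$ along any subtorus. Then $(\wh Z,\wh\cG)$ has a chiral sigma model $\cV(\wh Z)$ with ground states $\wh\cA$, unique in the sense of Theorem \ref{main}. The map $\tau$ extends uniquely to an isomorphism of sheaves of entire vertex algebras
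\[
\tau^{\ch}:\cV(Z)\longrightarrow\cV(\wh Z)
\]
which is compatible with $\vartheta:\cU\cong\wh\cU$. It carries winding $k$ to momentum $-k$, and momentum $-\wh k$ to winding $\wh k$. The constant loops of $\wh Z$ generate the twisted chiral de Rham complex $\Omega^{\ch,\wh H}(\wh\cA^c)$ as a subalgebra.
\end{theorem}

\begin{proof}
Definition \ref{model} involves only $\cU$, $\cA$, $\rho$ and $m$. By Lemmas \ref{fourier} and \ref{buscher}, the maps $\vartheta$ and $\tau$ identify these data for $Z$ and $\wh Z$. We give $\wh\cA$ the grading in condition (1) and the topology transported by $\tau$. A chiral sigma model of $\wh Z$ is then the same thing as one of $Z$, and Theorem \ref{main} gives existence, uniqueness and $\tau^{\ch}$. The exchange of momentum and winding is \eqref{line}. The last paragraph of the proof of Theorem \ref{main} applies to $\wh\cA^c$ without change.
\end{proof}

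\begin{corollary}
Let $\wh Z$ be a compact two-step nilmanifold, written as a principal torus bundle over a torus $Q$ with a connection of constant curvature. Let $\wh\cG$ be the pullback of a gerbe on $Q$ with constant curvature. Then $(\wh Z,\wh\cG)$ has a chiral sigma model, and it is isomorphic to that of a torus with flux.
\end{corollary}

\begin{proof}
Let $Z=Q\times\KK$ with the trivial connection $A$. Let $\cG$ be the product of the gerbe on $Q$ with the cup product, in differential cohomology, of the bundle $\wh Z\to Q$ and the projection $Z\to\KK$. This cup product has curvature $\langle d\wh A\wedge A\rangle$. On $C$ the bundle becomes the trivial one with connection form $\wh A$, so the cup product becomes $I_{\langle\wh A\wedge A\rangle}$. Thus \eqref{tdual} holds, and Theorem \ref{duality} applies.
\end{proof}

\begin{remark}
The Heisenberg nilmanifold and the three-torus with flux form the pair considered in \cite{AH1}. Their product with a circle is the mirror pair of \cite{AH2}. The Hamiltonian density of an invariant metric and the $N=2$ currents of an invariant generalized complex structure lie in $\cU$ in these examples. So $\tau^{\ch}$ intertwines them with their images under $\vartheta$.
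\end{remark}

\section{The case of a torus}

We return to the setting of Section \ref{fibre} and compute $m$. Since $m$ is defined fibrewise, the results apply to each fibre of a general torus bundle.

If the gerbe is trivial, let $e^p_w\in\cA_w$ be the character $e^{\langle p,\theta\rangle}$, where $p\in\Lambda^*$. Then \eqref{m} gives
\[
m(e^p_w,e^{p'}_{w'};z,0)=(-1)^{\langle p',w\rangle}z^{\langle p,w'\rangle+\langle p',w\rangle}\,e^{p+p'}_{w+w'}.
\]
This is the product of ground states in the lattice vertex algebra of $\Lambda\oplus\Lambda^*$.

For general $H$ and $s_a\in\cA_{w_a}$, the logarithmic map has $\theta_a=\theta+\sum_{b\neq a}w_b\log(z_a-z_b)$. Vary the points $z_a$. On each boundary circle, $u$ and its variation involve only positive or only negative powers of the coordinate, so the term $\omega$ in \eqref{conn} vanishes. Lemma \ref{flat} then gives the Knizhnik--Zamolodchikov equation
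\begin{equation}\label{kz}
dm(s_1,\dots,s_n;z)=\sum_am(s_1,\dots,\nabla_{d\theta_a}s_a,\dots,s_n;z).
\end{equation}
Let $R(\lambda)=\mathrm{Li}_2(\lambda)+\frac12\log\lambda\log(1-\lambda)$ be the Rogers dilogarithm.

\begin{theorem}\label{dilog}
For real $z_1>\dots>z_n$, put $\xi_a=\sum_{b\neq a}w_b\log|z_a-z_b|$. There is a multilinear map $m_0$, independent of $z$, such that
\[
m(s_1,\dots,s_n;z)=\prod_{a<b<c}\exp\Big(-H(w_a,w_b,w_c)\,R\Big(\frac{z_a-z_b}{z_a-z_c}\Big)\Big)\;m_0\big(e^{\nabla_{\xi_1}}s_1,\dots,e^{\nabla_{\xi_n}}s_n\big).
\]
The analytic continuation of the right side is single-valued.
\end{theorem}

\begin{proof}
The operator $e^{\nabla_\xi}$ is parallel transport along translation by $\xi$, so it is defined and invertible on $\cA_w$. On $\cA_{w_a}$ we have $[\nabla_v,\nabla_{v'}]=H(w_a,v,v')$. Hence
\[
de^{\nabla_{\xi_a}}=e^{\nabla_{\xi_a}}\big(\nabla_{d\xi_a}-\tfrac12H(w_a,\xi_a,d\xi_a)\big).
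\]
Since $d\xi_a=d\theta_a$, equation \eqref{kz} shows that $m=\chi(z)\,m_0\circ\bigotimes e^{\nabla_{\xi_a}}$ with $m_0$ constant, where
\[
d\log\chi=\tfrac12\sum_aH(w_a,\xi_a,d\xi_a).
\]
Fix $a<b<c$ and put $\lambda=(z_a-z_b)/(z_a-z_c)$, so that $1-\lambda=(z_b-z_c)/(z_a-z_c)$. The six terms of this sum which involve $w_a,w_b,w_c$ add up to
\[
\tfrac12H(w_a,w_b,w_c)\big(\log(1-\lambda)\,d\log\lambda-\log\lambda\,d\log(1-\lambda)\big)=-H(w_a,w_b,w_c)\,dR(\lambda).
\]
This proves the formula. The left side is single-valued by Theorem \ref{fibrethm}.
\end{proof}

For three points, the scalar factor is the correlator of Aldi and Heluani, up to normalization.

Finally we show that the essential singularities are really present. The space $\cA_w$ is nonzero, since $\TT_\CC$ is Stein. The holonomy of $L_w$ along an orbit of $w$ is the amplitude of a map from a two-torus which factors through a circle, so it is trivial. Hence $\nabla_w$ generates an action of $\CC^*$ on $\cA_w$, and its eigenvectors span a dense subspace.

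\begin{theorem}\label{essential}
Suppose that $H(w_1,w_2,\cdot)\neq0$. For $a=1,2$, let $s_a\in\cA_{w_a}$ be a nonzero eigenvector of $\nabla_{w_a}$. Then $m(s_1,s_2;z,0)$ has an essential singularity at $z=0$.
\end{theorem}

\begin{proof}
Let $O$ be an orbit of the two-dimensional complex torus generated by $w_1$ and $w_2$. The restriction of $m(s_1,s_2;z,0)$ to $O$ depends only on the restrictions of $s_1$ and $s_2$. The bundles $L_{w_1}$, $L_{w_2}$ and $L_{w_1+w_2}$ are flat on $O$. So we may expand sections in joint eigenvectors of $(\nabla_{w_1},\nabla_{w_2})$.

The modes of $s_1$ have eigenvalues $(n_1,p)$ and those of $s_2$ have eigenvalues $(p',n_2)$, with $n_1,n_2$ fixed. By \eqref{kz} and the Ward identity with $g=1$, the product of two nonzero modes is $z^{p+p'}$ times a nonzero mode with eigenvalues $(n_1+p',p+n_2)$. Different pairs $(p,p')$ give different modes, so nothing cancels. It therefore suffices to find an orbit on which $s_2\neq0$ and on which $s_1$ has nonzero modes with $\operatorname{Re}p$ arbitrarily negative.

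Choose $\lambda\in\Lambda$ with $H(w_1,w_2,\lambda)\neq0$, and an orbit $O$ on which neither section vanishes identically. On $L_{w_1}$, the commutator $[\nabla_{w_2},\nabla_\lambda]$ is the nonzero constant $H(w_1,w_2,\lambda)$. So a mode with eigenvalue $p_0$ on $O$ is transported to a mode with eigenvalue $p_0+c\zeta$ on $O+\zeta\lambda$, where $c=\pm H(w_1,w_2,\lambda)$. Take a mode that occurs in $s_1|_O$. Its coefficient in $s_1|_{O+\zeta\lambda}$ is an entire function of $\zeta$ which is nonzero at $0$, so it has only countably many zeros.

The orbit $O+\zeta\lambda$ is periodic in $\zeta$ with period $2\pi i$. Hence for all but countably many $\zeta$, it carries nonzero modes of $s_1$ with eigenvalues $p_0+c\zeta+2\pi icj$ for every $j\in\ZZ$, and $s_2$ is nonzero on it. Since $H$ is a flux, $2\pi ic$ is a nonzero integer. This gives the required orbit.
\end{proof}

\end{document}
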